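\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cO}{{\cal O}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Fluid-gravity and membrane-gravity dualities - Comparison at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamical black branes in AdS can be constructed in a derivative expansion or in an expansion in inverse powers of the dimension $D$. The two constructions have so far been compared up to second order. In this note we prove that they give the same metric and equivalent equations of motion to all orders in both parameters. At every finite $D$, the hydrodynamic metric can be brought to a form that obeys the gauge and horizon conditions of the membrane paradigm exactly. In this form each derivative order has a regular $1/D$ expansion, and the resulting double series is the derivative expansion of the large-$D$ metric. The map between fluid and membrane data also has a regular $1/D$ expansion. It differs from the map proposed earlier by a term proportional to the divergence of the shear. This term repairs a mismatch in the vector sector of the existing second order comparison.
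\end{abstract}

\section{Introduction}
Two perturbative methods are available for constructing dynamical black branes in AdS. The derivative expansion \cite{BHMR,arbitdim} works in any fixed dimension $D$. It builds a metric from a slowly varying fluid on the boundary, and Einstein's equations reduce to a fluid equation. The large-$D$ expansion \cite{EST,membrane,flatall,arbBack,secondorder} builds a metric from a membrane moving in pure AdS, and Einstein's equations reduce to a membrane equation. Where both apply, one expects them to describe the same space-time.

This was tested at first order in \cite{first}, and at second order in both parameters by Bhattacharyya, Biswas, Dinda and Patra \cite{BBDP}. Charged branes were treated in \cite{Patra}. The boundary fluid of a membrane was computed to second order in \cite{improved}. Related comparisons, in a different scaling limit or for a fluid living on the membrane, appear in \cite{hydroelastic,HKM}. To our knowledge, all existing comparisons of the two metrics stop at a fixed low order.

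The authors of \cite{BBDP} expect agreement in general, because each method gives a unique answer from the same seed. Two things are needed to turn this into a proof. The methods must be made to obey the same boundary conditions, although one fixes its data at infinity and the other on the horizon. One must also show that high derivative orders do not bring positive powers of $D$. In this note we establish both, and so prove the equivalence to all orders.

We also settle two all-order conjectures of \cite{BBDP}. Their map from the hydrodynamic metric to pure AdS is exact. Their identification of the null congruence of the membrane with that of the fluid is false. It fails already at second order in derivatives, by a term that survives as $D\to\infty$. We compute this term and show that it restores the match.

\subsection{Strategy}
\subsubsection*{Part-1:}
We work at finite $D$ and assume no symmetry. We show that the membrane conditions define a hydrodynamic frame. The usual hydrodynamic metric is brought to this frame by changing the family of null geodesics that leaves the boundary.

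\subsubsection*{Part-2:}
In this frame we write Einstein's equations as one system that is regular both at $1/D=0$ and at zero derivatives. In either limit its linearization is a triangular set of radial equations. We solve it in both orders and compare the results.

\subsubsection*{Part-3:}
We relate the membrane data to the Landau frame data, by carrying the Weyl tensor from the membrane to the boundary with a WKB ansatz. We then work out the relation explicitly at second order.

\medskip
Sections \ref{sec:hyd} and \ref{sec:mem} define the two metrics and state the result. Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3} carry out the three parts, and section \ref{sec:disc} discusses extensions. The radial equations and the estimates on their solutions are in appendices \ref{app:rad} and \ref{app:int}.

\section{Hydrodynamic metric}\label{sec:hyd}
We set $d=D-1\ge3$ and $\epsilon=1/d$. Einstein's equations are
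\begin{equation}
E_{AB}\equiv R_{AB}+d\,G_{AB}=0 .
\end{equation}
To count derivatives we attach a factor $\lambda$ to each boundary derivative, and display it where it matters. Metrics and coordinate changes are formal power series in $\lambda$ with smooth coefficients, and the data may themselves be such series. An expression is \emph{local} if each coefficient depends on finitely many derivatives of the data at one point $x$. All statements are local in $x$.

The hydrodynamic metric ${\cal G}[r_H,u]$ of \cite{BHMR,arbitdim} is the series that starts with
\begin{equation}
-2u_\mu dx^\mu dr+r^2\left[\eta_{\mu\nu}+(r_H/r)^d\,u_\mu u_\nu\right]dx^\mu dx^\nu
\end{equation}
and obeys the following conditions.
\begin{itemize}
\item[(H1)] ${\cal G}_{rr}=0$ and ${\cal G}_{r\mu}=-u_\mu$.
\item[(H2)] The coefficients are smooth for $r>0$, and ${\cal G}_{\mu\nu}/r^2\to\eta_{\mu\nu}$ as $r\to\infty$.
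\item[(H3)] The boundary stress tensor is in Landau frame: $16\pi G_N\,T_{\mu\nu}u^\nu=-(d-1)r_H^d\,u_\mu$.
\end{itemize}
It solves Einstein's equations exactly when the fluid equation $\partial_\mu T^{\mu\nu}=0$ holds. Condition (H1) leaves an $x$ dependent shift of $r$ free. We fix it by requiring that ${\cal P}^{\mu\nu}{\cal G}_{\mu\nu}$ has no term linear in $r$ at infinity, where ${\cal P}_{\mu\nu}=\eta_{\mu\nu}+u_\mu u_\nu$. The second order metric of \cite{arbitdim} has this property.

We need one explicit piece of that metric, and only in section \ref{sec:second}. The part of ${\cal G}_{\mu\nu}$ that decays at infinity contains $V_\mu u_\nu+u_\mu V_\nu$, with ${\bf r}=r/r_H$ and
\begin{equation}\label{eq:V}
V_\mu=\frac{2L({\bf r})}{{\bf r}^{d-2}}\,({\cal D}\!\cdot\!\sigma)_\mu+\cO(\partial^3),\qquad
L({\bf r})=\int_{\bf r}^\infty\! dx\,x^{d-1}\!\int_x^\infty\!\frac{(y-1)\,dy}{y^3(y^d-1)} .
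\end{equation}
Here $\sigma_{\mu\nu}$ is the shear, and $({\cal D}\!\cdot\!\sigma)_\mu={\cal P}_\mu^\kappa\,\partial^\nu\sigma_{\nu\kappa}-(d-1)(u\cdot\partial u^\nu)\sigma_{\nu\mu}$ is its Weyl covariant divergence.

\section{Large-$D$ metric and membrane equation}\label{sec:mem}
\subsection{The defining conditions}
The background is $\bar G=d\rho^2/\rho^2+\rho^2\eta_{\mu\nu}dy^\mu dy^\nu$, and we write $z=1/\rho$. A membrane is a hypersurface in it, with outward unit normal $n$ and a unit timelike tangent $U$. The null vector $O=n-U$ is extended off the membrane along null geodesics.

These geodesics are straight lines in $(z,y)$. We label each by its end point $x$ on the boundary:
\begin{equation}\label{eq:map}
y^\mu=x^\mu+z\,v^\mu(x),\qquad v^2=-1 .
\end{equation}
In the coordinates $(\rho,x)$ the background is exactly
\begin{equation}\label{eq:bg}
\bar G[v]=-2v_\mu dx^\mu d\rho+\eta_{\mu\nu}(\rho\,dx^\mu+dv^\mu)(\rho\,dx^\nu+dv^\nu).
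\end{equation}
The membrane is a graph $\rho=\rho_*(x)$, and on it $O=\ell/(n\cdot\ell)$ with $\ell=\partial_\rho$. For a slowly varying membrane, $(\rho_*,v)$ is therefore just a parametrization of its shape and velocity.

In \cite{arbBack,secondorder} the metric $G=\bar G+h$ is defined by the following conditions.
\begin{itemize}
\item[(M1)] $h_{AB}O^B=0$, that is, $h=h_{\mu\nu}dx^\mu dx^\nu$.
\item[(M2)] The membrane is a null hypersurface of $G$, generated by $U$.
\item[(M3)] $h$ is smooth at the membrane and decays away from it.
\end{itemize}
Condition (M2) says that $G_{AB}U^B\propto n_A$. Contracting with $O$ shows that the factor is one. Hence (M2) is the linear condition
\begin{equation}\label{eq:M2}
h_{AB}\,n^B=O_A\qquad\text{at }\rho=\rho_* ,
\end{equation}
where $n$ and $O$ refer to the background.

\subsection{The limit}\label{sec:limit}
As in \cite{membrane,first}, the limit $D\to\infty$ is taken with the dynamics confined to a fixed number of directions. We write the flat boundary metric as
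\begin{equation}\label{eq:sym}
\eta_{ab}dx^adx^b+S^2d\Sigma_N^2,\qquad a,b=0,\dots,p,\qquad N=d-p-1 .
\end{equation}
Here $S>0$ is an affine function of the $x^a$, and the fibre $\Sigma_N$ has constant curvature $|\partial S|^2$. The choice $S=1$ gives translation symmetry, and $S=x^p$ gives $SO(N+1)$ symmetry. The data depend only on $x^a$, the velocity has no fibre components, and $p$ is fixed. The vector $s_a=\partial_a\log S$ counts as one derivative.

By \eqref{eq:bg}, the radius of the fibre in the background is $qS$, where $q=\rho+\lambda\,v\cdot s$. Let $q_*$ be the value of $q$ on the membrane. We define $R$, $\chi_{ab}$ and $\varphi$ by
\begin{equation}\label{eq:w}
\begin{gathered}
R=d\log(q/q_*),\qquad G=g+e^{2\phi}d\Sigma_N^2,\\
g=\bar g+q^2\chi_{ab}dx^adx^b,\qquad \phi=\log(qS)+\epsilon\varphi ,
\end{gathered}
\end{equation}
where $\bar g$ is the part of $\bar G$ transverse to the fibre. We write $w=(\chi_{ab},\varphi)$.

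The \emph{large-$D$ metric} is the solution in which $w$ is a power series in $\epsilon$ at fixed $R$. It starts with $h=e^{-R}O\otimes O$, and the divergence of $U$ on the membrane is counted as $\cO(1)$. Reference \cite{secondorder} computes it through order $1/D^2$, using a different radial variable to describe the same tensor $h$. We construct it to all orders in section \ref{sec:largeD}.

The \emph{membrane equation} is ${\cal C}=0$, where
\begin{equation}\label{eq:C}
{\cal C}(X)=E(U,X)\big|_{\rho=\rho_*},\qquad X\text{ tangent to the membrane}.
\end{equation}

\subsection{The result}
\begin{theorem}
\begin{itemize}
\item[(a)] Let $D\ge4$, with no symmetry assumed. There is a local derivative series $G[\rho_*,v]$ that obeys (M1)--(M3) exactly, and an invertible local redefinition $(r_H,u)\leftrightarrow(\rho_*,v)$, with the following properties. The fluid equation holds if and only if ${\cal C}=0$ for $G[\rho_*,v]$. When it holds, ${\cal G}[r_H,u]$ and $G[\rho_*,v]$ differ by a coordinate change that fixes the boundary.
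\item[(b)] Assume the symmetry \eqref{eq:sym}. For $G[\rho_*,v]$, each derivative order of $w$ and of $\epsilon^2{\cal C}$ has an asymptotic expansion in non-negative powers of $\epsilon$, uniformly for $R\ge0$. These double series equal, term by term, the derivative expansions of the large-$D$ metric and of its membrane equation.
\item[(c)] Assume the same symmetry. On solutions, each derivative order of the redefinition in (a), and of its inverse, has an expansion in non-negative powers of $\epsilon$.
\item[(d)] On solutions, for every $D\ge4$,
\begin{equation}\label{eq:shift}
v_\mu=u_\mu+\frac{({\cal D}\!\cdot\!\sigma)_\mu}{(D-1)\,r_H^2}+\cO(\partial^3).
\end{equation}
\end{itemize}
\end{theorem}
Part (c) says that the overlap regime is the same whether one holds the fluid data or the membrane data fixed as $D\to\infty$.

\section{Implementing part-1:\\ The split of the hydrodynamic metric}\label{sec:p1}
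In this section $d$ is fixed and there is no symmetry. We call a metric \emph{split along $v$} if
\begin{equation}\label{eq:split}
G=\bar G[v]+\rho^2\chi_{\mu\nu}dx^\mu dx^\nu,\qquad \chi_{\mu\nu}=(\rho_*z)^d\,v_\mu v_\nu+\cO(\lambda),
\end{equation}
and each coefficient of $\chi$ is $z^d$ times a function smooth for $z\ge0$. Then $G_{\rho\rho}=0$ and $G_{\rho\mu}=-v_\mu$, so $\ell$ is an affinely parametrized null geodesic of $G$.

Let $\tau_{\mu\nu}=\lim_{z\to0}z^{-d}\chi_{\mu\nu}$. A coordinate change that moves $z$ and $y$ by $\cO(z^{d+1})$ changes $\tau$ only by a multiple of $\eta$. The passage to Fefferman--Graham gauge is of this kind. The stress tensor \cite{dHSS} is therefore
\begin{equation}\label{eq:T}
16\pi G_N\,T_{\mu\nu}=d\,\tau_{\mu\nu}-\eta_{\mu\nu}\tr\tau .
\end{equation}

\subsection{Main equations and constraints}
By the \emph{main equations} we mean $E(X,Y)=0$ for all $X,Y$ orthogonal to $\ell$. The following is the usual Bondi--Sachs argument \cite{Sachs}, written so that $\ell$ may twist.

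\begin{lemma}\label{lem:bianchi}
If the main equations hold, then $E_{AB}=0$ if and only if ${\cal C}=0$.
\end{lemma}
\begin{proof}
The main equations say that $E_{AB}=\ell_AY_B+Y_A\ell_B$ for some $Y$. The contracted Bianchi identity of $G$ becomes
\begin{equation}\label{eq:bianchi}
(\nabla\!\cdot\ell)\,Y+\nabla_\ell Y+\nabla_Y\ell+(\nabla\!\cdot Y)\,\ell-\nabla(\ell\cdot Y)=0 .
\end{equation}
Contracting with $\ell$ gives $(\nabla\!\cdot\ell)(\ell\cdot Y)=0$. Since $\nabla\!\cdot\ell=(d-1)/\rho+\cO(\lambda)$, we get $\ell\cdot Y=0$.

Modulo $\ell$, equation \eqref{eq:bianchi} is now a homogeneous linear ODE for $Y$ along $\ell$. For $Y=c\,\ell$ it reduces to $\nabla_\ell c+c\,\nabla\!\cdot\ell=0$. So $Y$ vanishes everywhere if it vanishes on the membrane. Since $\ell\cdot U\neq0$ and $\ell$ is transverse to the membrane, this happens exactly when ${\cal C}=0$.
\end{proof}

\subsection{The solution to all orders in derivatives}
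Let $e_i$ be an orthonormal basis orthogonal to $v$. Decompose a correction $\delta\chi$ as
\begin{equation}
\begin{gathered}
\alpha=-\delta\chi(v,v),\qquad F_i=-\delta\chi(v,e_i),\\
\beta_{ij}=\delta\chi(e_i,e_j)=\hat\beta_{ij}+2\epsilon\varphi\,\delta_{ij},\qquad
\Omega=\tfrac12\tr\beta=\tfrac12\tr\hat\beta+(1-\epsilon)\varphi .
\end{gathered}
\end{equation}
In this section $\hat\beta$ is taken traceless and $R=d\log(\rho/\rho_*)$. A dot denotes $\partial_R$, and
\[
f=1-e^{-R},\qquad {\cal T}=f\partial_R^2+\partial_R .
\]
Appendix \ref{app:rad} shows that the main equations, linearized about the uniform brane and with sources $J$, are
\begin{equation}\label{eq:lin}
\ddot\Omega+\epsilon\dot\Omega=J_1,\qquad {\cal T}\hat\beta=J_2,\qquad \ddot F+\dot F=J_3,\qquad
\dot\alpha+\alpha+f\dot\Omega+{\cal T}\varphi=J_4 .
\end{equation}
The solutions that are smooth at $R=0$ and decay faster than $e^{-\epsilon R}$ are
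\begin{equation}\label{eq:sol}
\begin{aligned}
\Omega&=\int_R^\infty\! dR'\!\int_{R'}^\infty\! dR''\,e^{\epsilon(R''-R')}J_1, &
F&=e^{-R}\Big[F(0)-\int_0^R\! dR'e^{R'}\!\!\int_{R'}^\infty\! dR''J_3\Big],\\
\hat\beta&=-\int_R^\infty\!\frac{dR'}{e^{R'}-1}\int_0^{R'}\! dR''e^{R''}J_2,\quad &
\alpha&=e^{-R}\Big[\alpha(0)+\int_0^R\! dR'e^{R'}\big(J_4-f\dot\Omega-{\cal T}\varphi\big)\Big].
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:hydro}
For any $(\rho_*,v)$ there is a unique split metric that solves the main equations and (M2). It is local in the data. The same holds with (M2) replaced by (H3), where $(r_H,u)=(\rho_*,v)$.
\end{lemma}
\begin{proof}
Use the coframe $(d\rho/\rho,\ \rho\,dx^\mu)$. Its dual frame is $(-z\partial_z,\ \lambda z\,\partial_\mu)$, and the components of $\bar G$ are polynomials in $\lambda z$. So every explicit $\lambda$ in the equations comes with a factor $z$. Also, $E$ vanishes when $\chi=0$.

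At order $\lambda^k$ we obtain \eqref{eq:lin}, with sources built from lower orders. Each term of a source either contains a factor $\lambda z$ and a factor of $\chi$, or is at least quadratic in $\chi$. By induction, the sources are $z^{d+1}$ times smooth functions.

Now $e^{-R}=(\rho_*z)^d$ and $dR=-d\,(dz/z)$. So \eqref{eq:sol} gives $\Omega$ and $\varphi$ as $z^{d+1}$ times smooth functions, and $\hat\beta$, $F$, $\alpha$ as $z^d$ times smooth functions. No logarithm appears.

Only $F(0)$ and $\alpha(0)$ remain free. At $\lambda=0$ we have $n^\mu=v^\mu/\rho_*$, so \eqref{eq:M2} at order $\lambda^k$ fixes these two constants in terms of lower orders. Alternatively, by \eqref{eq:T}, condition (H3) says that $F$ and $\alpha$ are $\cO(z^{d+1})$. This also fixes them.
\end{proof}

The first solution of Lemma \ref{lem:hydro} is the metric $G[\rho_*,v]$ of the theorem.

The second is the hydrodynamic metric. To see this, put $\Theta=\partial\cdot u$ and
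\begin{equation}\label{eq:conj}
\rho=r-\frac{\Theta}{D-2},\qquad y^\mu=x^\mu+\frac{u^\mu}{\rho}.
\end{equation}
Then (H1)--(H3) hold. Moreover ${\cal P}^{\mu\nu}\bar G_{\mu\nu}=(d-1)\rho^2+2\rho\Theta+\cO(1)$ has no term linear in $r$.

At the first order where this solution differed from $\cal G$, the difference would solve \eqref{eq:lin} with $J=0$. The homogeneous solutions are $1$ and $1/\rho$ for $\Omega$, $1$ and $\log|f|$ for $\hat\beta$, $1$ and $e^{-R}$ for $F$, and $e^{-R}$ for $\alpha$. Condition (H2) excludes the constants and the logarithm. Our choice of the origin of $r$ excludes $1/\rho$, and (H3) excludes the rest.

Hence $\cal G$ is split along $u$, and the map \eqref{eq:conj} conjectured in \cite{BBDP} is exact to all orders.

\subsection{Changing the null congruence}
\begin{lemma}\label{lem:change}
Let $G$ be split along $v$, and let $v'=v+\cO(\lambda)$ be a unit vector field. There is a coordinate change, trivial on the boundary and at order $\lambda^0$, after which $G$ is split along $v'$. It leaves $T_{\mu\nu}$ unchanged.
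\end{lemma}
\begin{proof}
In the coordinates $(z,y)$, the metric $z^2G=dz^2+dy^2+\cO(z^d)$ is smooth up to $z=0$. Consider its null geodesic that leaves the boundary point $x'$ with tangent $\partial_z+v'(x')$, and call the affine parameter $\varsigma$. At $\lambda=0$ this is the line $x=x'$, with $z=\varsigma$. At each higher order the geodesic equation is a linear ODE with smooth coefficients, so it can be solved for all $\varsigma\ge0$.

The Christoffel symbols are $\cO(z^{d-1})$. Hence $z=\varsigma+\cO(\varsigma^{d+1})$ and $y=x'+\varsigma v'+\cO(\varsigma^{d+1})$. The same curve is a null geodesic of $G$, with affine parameter $\rho'=-\int d\varsigma/z^2=1/\varsigma+\cO(\varsigma^{d-1})$. With $z'=1/\rho'$ we get
\[
z=z'+\cO(z'^{\,d+1}),\qquad y=x'+z'v'+\cO(z'^{\,d+1}),
\]
where the remainders are smooth. So $z'^2(G-\bar G[v'])$ is $z'^{\,d}$ times a smooth tensor, and $\tau$ changes by a multiple of $\eta$.

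Finally, the geodesic equation gives $G_{\rho'\rho'}=0$ and $\partial_{\rho'}G_{\rho'\mu}=0$. The limit $z'\to0$ then gives $G_{\rho'\mu}=-v'_\mu$.
\end{proof}

We also need the effect of this change on a uniform brane $(r_H,u)$, for constant $v'=u+\delta v$. The geodesics have conserved momentum $-v'_\mu$. Therefore
\[
(dr/d\rho')^2=(u\cdot v')^2-f\,{\cal P}_{\mu\nu}v'^\mu v'^\nu=1+\cO(\delta v^2).
\]
Also, $x-x'$ depends only on $\rho'$. It follows that the components of $h$ do not change at linear order:
\begin{equation}\label{eq:hsame}
h'_{\mu\nu}=\rho'^2(r_H/\rho')^d\,u_\mu u_\nu+\cO(\delta v^2).
\end{equation}

\subsection{Equivalence of the constraint equations}
We now prove part (a). Given $(\rho_*,v)$, compute the tensor \eqref{eq:T} of $G[\rho_*,v]$ and define $(r_H,u)$ from it by (H3). This map is local and is the identity at $\lambda=0$, so it is invertible as a series.

Suppose ${\cal C}=0$. By Lemma \ref{lem:bianchi}, $G[\rho_*,v]$ solves Einstein's equations. Apply Lemma \ref{lem:change} with $v'=u$. The result is split along $u$ and obeys (H3), so by uniqueness it is ${\cal G}[r_H,u]$. Since it solves Einstein's equations, the fluid equation holds.

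Conversely, suppose $(r_H,u)$ solves the fluid equation. For any $v=u+\cO(\lambda)$, split $\cal G$ along $v$ by Lemma \ref{lem:change}. For any $\rho_*=r_H+\cO(\lambda)$, form the defect of (M2),
\[
{\cal K}_\mu=(h_{\mu\nu}n^\nu-O_\mu)\big|_{\rho=\rho_*}.
\]
It vanishes at order $\lambda^0$. At order $\lambda^k$, the $k$-th coefficients of $\rho_*$ and $v$ enter only through the linearization about the uniform brane. Using \eqref{eq:hsame}, $n^\mu=v^\mu/\rho_*$ and $O_\mu=-\rho_*v_\mu$, this linearization is
\[
\delta{\cal K}_\mu=r_H\,\delta v_\mu+(D-1)\,\delta\rho_*\,u_\mu .
\]
It is invertible because $u\cdot\delta v=0$. So there is a unique $(\rho_*,v)$ with ${\cal K}=0$.

By Lemma \ref{lem:hydro} the transformed metric is $G[\rho_*,v]$. It solves Einstein's equations, so ${\cal C}=0$. It has the same stress tensor as $\cal G$, so $(\rho_*,v)$ is the preimage of $(r_H,u)$. This proves (a).

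\section{Implementing part-2:\\ Comparison of the two expansions}\label{sec:p2}
\subsection{One system for both limits}
Now assume \eqref{eq:sym}. By uniqueness, $G[\rho_*,v]$ inherits the symmetry and has the form \eqref{eq:w}. Let $I,J$ be indices of $g$ and $\nabla$ its connection. Einstein's equations become
\begin{equation}\label{eq:red}
\begin{aligned}
E_{IJ}&=R_{IJ}[g]-N(\nabla_I\nabla_J\phi+\nabla_I\phi\nabla_J\phi)+d\,g_{IJ},\\
E_\Sigma&=-\nabla^2\phi-N|\nabla\phi|^2+(N-1)\lambda^2|\partial S|^2e^{-2\phi}+d .
\end{aligned}
\end{equation}
They are polynomial in $N$, so we may treat $\epsilon$ as a continuous parameter, with $N\epsilon=1-(p+1)\epsilon$. We collect the main equations into
\begin{equation}
{\cal F}(w;\epsilon,\lambda)\equiv\big(\epsilon^2E_{IJ}\big|_{\ell^\perp},\ \epsilon E_\Sigma\big)=0 .
\end{equation}

Take components in the coframe $(dq/q,\ q\,dx^a)$, with dual frame $(e_q,e_a)$. The components of $\bar g$ are polynomials in $\lambda/q=\lambda e^{-\epsilon R}/q_*$, and $[e_q,e_a]=-e_a$. In the coordinates $(R,x)$,
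\begin{equation}\label{eq:frame}
\epsilon\,e_q=\partial_R,\qquad
\epsilon\,e_a=\frac{\lambda e^{-\epsilon R}}{q_*}\big(\epsilon\,\partial_a-\partial_a\log q_*\,\partial_R\big).
\end{equation}
The components of $\nabla\phi$ are $1+\epsilon e_q\varphi$ and $\lambda s_a/q+\epsilon e_a\varphi$. Substituting in \eqref{eq:red} gives three facts.
\begin{itemize}
\item[(F1)] $\cal F$ is a polynomial in $\epsilon$, $\lambda e^{-\epsilon R}$, $g^{-1}$, $e^{-2\epsilon\varphi}$, and $w$ and its derivatives. Its coefficients are local functions of $q_*$, $v$ and $S$. In particular, it contains no negative power of $\epsilon$.
\item[(F2)] ${\cal F}(0;\epsilon,\lambda)=0$, because AdS solves \eqref{eq:red} for every $N$.
\item[(F3)] Every $x$ derivative of $w$ comes with a factor $\epsilon\lambda$. So $\cal F$ is a system of ODEs in $R$ both at $\lambda=0$ and at $\epsilon=0$.
\end{itemize}
The expression $\epsilon^2{\cal C}$ is regular in $\epsilon$ for the same reason. The boundary condition \eqref{eq:M2} does not contain $\epsilon$.

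\subsection{$1/D$ expansion of the hydrodynamic metric}
Call a smooth function of $R\ge0$, $0\le\epsilon\le\frac13$ and $x$ \emph{tempered} if it and each of its derivatives is bounded by a polynomial in $R$, uniformly in $\epsilon$ and locally uniformly in $x$. Let ${\cal B}_k$ be the set of functions
\begin{equation}\label{eq:class}
e^{-R}P+e^{-2R}Q ,
\end{equation}
where $P$ and $Q$ are tempered, and where for each $\epsilon>0$ the function $P$ is a polynomial in $R$ and $e^{-\epsilon R}$ of degree at most $k$ in the latter.

\begin{lemma}\label{lem:eps}
The system ${\cal F}=0$ with \eqref{eq:M2} has a solution $w=\sum_k\lambda^kw_k$ with $w_0=(e^{-R}v_av_b,0)$ and $w_k\in{\cal B}_k$. For integer $d$ it is the metric $G[\rho_*,v]$, expanded at fixed $R$.
\end{lemma}
\begin{proof}
At $\lambda=0$ the linearization about $w_0$ is \eqref{eq:lin}. We now choose $\hat\beta$ to vanish along the fibre, so that $\varphi$ is the variable in \eqref{eq:w}. The passage from $w$ to $(\Omega,\hat\beta,F,\alpha)$ is regular and invertible for $0\le\epsilon\le\frac13$.

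At $\lambda=0$ and $w=w_0$, the inverse metric is a polynomial in $e^{-R}$. So by (F1) and (F2), the source at order $\lambda^k$ is a finite sum of products, each containing at least one $w_j$ with $j<k$, or a derivative of one. A product that is linear in $w$ has the form $e^{-m\epsilon R}\,\partial^iw_j$ with $m+j\le k$, times a coefficient smooth in $\epsilon$. All other products are $e^{-2R}$ times a tempered function. The source is therefore in ${\cal B}_k$.

Appendix \ref{app:int} shows that the integrals \eqref{eq:sol} preserve ${\cal B}_k$. The constants $F(0)$ and $\alpha(0)$ are fixed by \eqref{eq:M2} and are smooth in $\epsilon$. This completes the induction.

For integer $d$, the metric $G[\rho_*,v]$ solves the same recursion with coefficients that are $\cO(e^{-R})$. The solution \eqref{eq:sol} is unique, so the two agree.
\end{proof}

Taylor's theorem in $\epsilon$ now gives, for all $k$ and $M$ and all $R\ge0$,
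\begin{equation}\label{eq:asym}
\Big|w_k-\sum_{m<M}\epsilon^m\,w_{k,m}\Big|\le C_{k,M}\,\epsilon^M(1+R)^{C_{k,M}}e^{-R}.
\end{equation}
The same holds for all derivatives of $w_k$.

\subsection{The large-$D$ metric to all orders}\label{sec:largeD}
Next we expand in $\epsilon$ at fixed $\lambda$. An algorithm of this type for flat backgrounds was given in \cite{flatall}. We include the argument in order to have it in the present gauge.

At $\epsilon=0$ all background coefficients in $\cal F$ take their values on the membrane. By \eqref{eq:frame}, $\epsilon e_I$ acts as ${\cal N}_I\partial_R$, where ${\cal N}_I=e_I\log(q/q_*)$. So at each $x$ we obtain equations on the tangent space of the membrane point, for fields that depend on one linear coordinate $R$.

Choose linear coordinates $(R,t,x^i)$ there, with $\partial_R=q\ell$ and $\partial_t\propto U$, such that
\begin{equation}
\bar g=2\,dt\,dR-\bar A\,dt^2+dx^idx^i,\qquad \bar A=|{\cal N}|^2 .
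\end{equation}
Then $O=\sqrt{\bar A}\,\partial_R$ and $U=\partial_t/\sqrt{\bar A}$. The gradient of $\log(qS)$ takes the form $dR+\xi_t\,dt+\xi_i\,dx^i$. With $\Psi=R+\varphi+\xi_tt+\xi_ix^i$, the system at $\epsilon=0$ is
\begin{equation}\label{eq:lead}
\big(R_{IJ}-\nabla_I\nabla_J\Psi\big)\big|_{\ell^\perp}=0,\qquad
\nabla^2\Psi+|\nabla\Psi|^2=\bar A+2\xi_t+\xi_i\xi_i .
\end{equation}
The constant on the right is fixed by (F2).

Appendix \ref{app:rad} writes out \eqref{eq:lead}. For every $\xi$ it is solved by $h=e^{-R}O\otimes O$ and $\varphi=0$, which also obeys \eqref{eq:M2}. On this solution
\begin{equation}\label{eq:scalar}
\epsilon^2\,{\cal C}(U)=\tfrac12\xi_t+\cO(\epsilon).
\end{equation}
The divergence of $U$ on the membrane is $N\xi_t/\sqrt{\bar A}+\cO(1)$. So the membrane equation forces $\xi_t=\cO(\epsilon)$, which is the counting rule stated in section \ref{sec:limit}.

To implement this rule for arbitrary data, replace $\epsilon$ by $\delta\epsilon$ in $\cal F$, replace the explicit $\xi_t$ in \eqref{eq:lead} by $\delta\xi_t$, expand in $\delta$, and set $\delta=1$ at the end. Property (F2) survives this replacement. At $\delta=0$ the linearized equations are (appendix \ref{app:rad})
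\begin{equation}\label{eq:lin2}
\begin{gathered}
\ddot\Omega=J_1,\qquad{\cal T}\hat\beta=J_2,\qquad \ddot F+\dot F-\dot{\hat\beta}\,\xi=J_3,\\
\dot\alpha+\alpha+f\dot\Omega+{\cal T}\varphi+\bar A^{-1}\big[\xi\cdot(\dot F+2F)-\xi\cdot\hat\beta\,\xi\big]=J_4 ,
\end{gathered}
\end{equation}
where $\xi=(\xi_i)$, and \eqref{eq:M2} requires $F(0)=\alpha(0)=0$. This is \eqref{eq:lin} at $\epsilon=0$ with extra triangular terms. It is solved uniquely by \eqref{eq:sol}, in the order $\Omega,\hat\beta,F,\alpha$.

By (F1) and (F2), the same induction as before applies. Each order in $\delta$ is a finite sum of terms
\begin{equation}\label{eq:form}
\big(e^{-R}\times\text{tempered function of }R\big)\times\big(\text{local function of the data}\big).
\end{equation}
The local functions are analytic in finitely many derivatives of the data, as long as the membrane is timelike and the congruence has no caustic on it. In particular, they are analytic near $\lambda=0$.

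For data with $\xi_t=\cO(\epsilon)$, the term of order $\delta^m$ is $\cO(\epsilon^m)$. The series then solves the main equations to all orders in $\epsilon$. It is the unique such solution with the given leading term and boundary conditions, so it is the large-$D$ metric.

Lemma \ref{lem:bianchi} applies to this series. Indeed, the Bianchi identity for \eqref{eq:red} holds for all $N$, equation \eqref{eq:bianchi} is regular after multiplication by $\epsilon$, and $\epsilon\nabla\!\cdot\ell=1/q+\cO(\epsilon)$. So ${\cal C}=0$ is the complete membrane equation.

\subsection{The comparison}
Expand each term \eqref{eq:form} in $\lambda$. Since $\xi_t=\cO(\lambda)$, only the orders $\delta^j$ with $j\le m+k$ contribute to the coefficient of $\epsilon^m\lambda^k$. We obtain a double series in $\epsilon$ and $\lambda$. A second double series is given by the coefficients $w_{k,m}$ in \eqref{eq:asym}.

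Both series start with $w_0$ and have coefficients of the form $e^{-R}\times$ tempered. Both solve ${\cal F}=0$ and \eqref{eq:M2}. Suppose they differ, and take a differing coefficient with $m+k$ minimal. The difference solves \eqref{eq:lin} with $\epsilon=0$, $J=0$ and $F(0)=\alpha(0)=0$. By \eqref{eq:sol} it vanishes, which is a contradiction.

The two metrics therefore agree term by term. The constraint $\epsilon^2{\cal C}$ is one fixed differential expression in $w$, evaluated at $R=0$, so its two expansions agree as well. This proves (b). Note that the equality holds for arbitrary data, before any equation of motion is imposed.

\section{Implementing part-3:\\ Fluid data in terms of membrane data}\label{sec:p3}
\subsection{The map at all orders}
The stress tensor is read off at infinity, where the expansion at fixed $R$ cannot be used directly. We bridge this gap with the linear field outside the membrane. That field was used for a similar purpose in \cite{improved}, and studied by WKB methods in \cite{radiation}.

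Take a solution of ${\cal C}=0$, work through order $\lambda^k$, and let $d>\max(k,3)$. Let $h^{\rm far}$ be the perturbation obtained by keeping only the terms $e^{-R}P$ in Lemma \ref{lem:eps}.

The linearized Einstein operator acting on $h^{\rm far}$ gives $e^{-R}$ times a polynomial in $R$ and $e^{-\epsilon R}$, of degree at most $k$ in the latter. All other terms in the full equations are $e^{-2R}\times$ tempered. Since $k\epsilon<1$, the two cannot cancel. So $h^{\rm far}$ solves the linearized equations about AdS. By Lemma \ref{lem:hydro} it contains no $\log z$, and it carries the full stress tensor $T_{\mu\nu}$.

Its linearized Weyl tensor is gauge invariant, so we may compute it in Fefferman--Graham gauge, where $h^{\rm far}=z^{-2}\kappa_{\mu\nu}dy^\mu dy^\nu$. There $\kappa$ is transverse and traceless, and with primes denoting $\partial_z$,
\[
\kappa''-\frac{d-1}{z}\kappa'+\lambda^2\Box\kappa=0,\qquad
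\kappa=\frac{16\pi G_N}{d}\,z^d\,T+\dots,\qquad
C_{z\mu z\nu}=-\tfrac12(z^{-1}\partial_z)^2\kappa_{\mu\nu}.
\]
Each application of $z^{-1}\partial_z$ lowers the coefficient $d-1$ in the wave equation by two. Writing $C_{z\mu z\nu}=-\frac12d(d-2)z^{d-4}{\cal W}_{\mu\nu}$, we get
\begin{equation}\label{eq:W}
{\cal W}''+\frac{d-3}{z}{\cal W}'+\lambda^2\Box{\cal W}=0,\qquad {\cal W}\big|_{z=0}=\frac{16\pi G_N}{d}\,T .
\end{equation}
On traceless tensors with the symmetry \eqref{eq:sym},
\begin{equation}\label{eq:box}
(\Box{\cal W})_{ab}=\partial^c\partial_c{\cal W}_{ab}+Ns^c\big(\partial_c{\cal W}_{ab}-s_a{\cal W}_{cb}-s_b{\cal W}_{ac}\big)-2s_as_b{\cal W}^c{}_c .
\end{equation}

\paragraph{Value on the membrane.}
On shell, the Weyl tensor is the Riemann tensor minus that of a space of constant curvature $-1$. Its components transverse to the fibre therefore involve only $g$. By \eqref{eq:frame} and Lemma \ref{lem:eps}, $\epsilon^2$ times their linearization on $h^{\rm far}$ is smooth in $\epsilon$ at $R=0$. Write the membrane as $z=z_*(y)$. We conclude that
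\begin{equation}
{\cal W}_{ab}\big|_{z=z_*}=z_*^{-d}{\cal M}_{ab},\qquad {\cal M}_{ab}=v_av_b+\epsilon\,\eta_{ab}+\cO(\lambda),
\end{equation}
where each order of $\cal M$ is local and smooth in $\epsilon$. A power series solution of \eqref{eq:W} satisfies ${\cal W}={\cal W}|_{z=0}+\cO(\lambda^2z^2)$. So it is determined, order by order, by its value on the membrane.

\paragraph{Transport to the boundary.}
Put ${\cal W}=e^{\Phi/\epsilon}{\cal A}$, where $\Phi$ solves the $\epsilon$ independent equation
\begin{equation}\label{eq:HJ}
\Phi'^2+\frac{\Phi'}{z}+\lambda^2\big(\partial^a\Phi\,\partial_a\Phi+s^a\partial_a\Phi\big)=0 .
\end{equation}
For any boundary value $\Phi_0(y)$, this has a unique solution as a series in $\lambda^2z^2$. Equations \eqref{eq:W} and \eqref{eq:box} then become
\[
\epsilon{\cal A}''+\frac{1-3\epsilon}{z}{\cal A}'+2\Phi'{\cal A}'+\Big(\Phi''-\frac{3\Phi'}{z}\Big){\cal A}+\lambda^2{\cal L}{\cal A}=0 ,
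\]
where $\cal L$ is a differential operator in $y$ with coefficients polynomial in $\epsilon$.

The first two terms send $z^{2j}$ to $2j[1+(2j-4)\epsilon]z^{2j-2}$, and this factor does not vanish for $j\geq1$. The other terms are of higher order in $\lambda$. So any boundary value ${\cal A}_0$ gives a series ${\cal A}={\cal A}_0+\cO(\lambda^2z^2)$ that is smooth in $\epsilon$.

Now choose $\Phi_0$ and ${\cal A}_0$, order by order in $\lambda$, so that
\begin{equation}\label{eq:match}
\Phi=-\log z_*,\qquad {\cal A}={\cal M}\qquad\text{at }z=z_*(y).
\end{equation}
The resulting $\cal W$ has the correct value on the membrane. Hence
\begin{equation}
16\pi G_N\,T_{ab}=d\;e^{\Phi_0/\epsilon}{\cal A}_{0\,ab},\qquad {\cal A}_{0\,ab}=v_av_b+\epsilon\,\eta_{ab}+\cO(\lambda).
\end{equation}

At $\lambda=0$, the timelike eigenvalue $\epsilon-1$ of ${\cal A}_0$ is simple and lies at distance one from the others. So the eigenvector $u$ and the eigenvalue $(\epsilon-1)\mu$, with $\mu=1+\cO(\lambda)$, are smooth in $\epsilon$ at each order. Condition (H3) gives
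\begin{equation}\label{eq:rH}
r_H=e^{\Phi_0}\mu^{\epsilon}.
\end{equation}
Thus $(r_H,u)$ is a local series in $(\rho_*,v)$ that is smooth in $\epsilon$ and starts with the identity. Its inverse has the same properties. This proves (c).

Equation \eqref{eq:rH} also shows that, as $D\to\infty$, the Landau frame $r_H$ is fixed by the shape of the membrane alone, through \eqref{eq:HJ} and \eqref{eq:match}. At second order,
\[
-\log z_*=\log r_H-\frac{(\partial\log r_H)^2+s\cdot\partial\log r_H}{2r_H^2}+\cO(1/D,\partial^3).
\]
This agrees with the large-$D$ limit of the horizon position found in appendix C of \cite{BBDP}.

\subsection{The map at second order}\label{sec:second}
Reference \cite{BBDP} takes $v=u$. To test this, contract \eqref{eq:M2} with a vector orthogonal to $v$. The component of $n^\mu$ orthogonal to $v$ is proportional to $v\cdot\partial v_\mu+(\eta_\mu{}^\nu+v_\mu v^\nu)\partial_\nu\log\rho_*$ at first order, and this vanishes by the fluid equation. The transverse part of $h$ is $\cO(\partial)$. So, through second order, (M2) requires the mixed component of $h$ to vanish on the horizon.

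For $v=u$ the mixed component is $V_\mu$ in \eqref{eq:V}. Exchanging the two integrals there gives
\begin{equation}\label{eq:L1}
L(1)=\int_1^\infty\frac{(y-1)\,dy}{y^3(y^d-1)}\;\frac{y^d-1}{d}=\frac1{2d}.
\end{equation}
Hence $V_\mu=({\cal D}\!\cdot\!\sigma)_\mu/d$ on the horizon. This is of order $D^0$, because the divergence of the shear is of order $D$.

In appendix B of \cite{BBDP} it is stated that $L=\cO(1/D^3)$ in the membrane region. That estimate misses the $m=0$ term of the series for $L$ given there. With the correct value \eqref{eq:L1}, the vector sectors compared in that paper do not match.

Now put $v=u+\delta v$ with $\delta v=\cO(\partial^2)$. By \eqref{eq:hsame}, the components $h_{\mu\nu}$ are unchanged at this order. However, $u_\mu u_\nu=v_\mu v_\nu-v_\mu\delta v_\nu-\delta v_\mu v_\nu$. The mixed component with respect to $v$ is therefore
\[
{\bf r}^{2-d}\big[2L({\bf r})({\cal D}\!\cdot\!\sigma)_\mu-r_H^2\,\delta v_\mu\big].
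\]
It vanishes at ${\bf r}=1$ exactly when $\delta v=2L(1)\,{\cal D}\!\cdot\!\sigma/r_H^2$. This is \eqref{eq:shift}, and proves (d).

We can check this against the explicit large-$D$ metric, which was not used in the proof. Substituting $x=e^{X/d}$ and $y=e^{Y/d}$ in \eqref{eq:V}, we find at fixed $R=d\log{\bf r}$
\begin{equation}
L({\bf r})-L(1)=-\frac{e^R\,{\sf v}(R)}{2d^3}+\cO(d^{-4}),\qquad
{\sf v}(R)=2e^{-R}\int_0^R\! dX\,e^X\!\int_X^\infty\!\frac{Y\,dY}{e^Y-1}.
\end{equation}
The function $\sf v$ obeys $\ddot{\sf v}+\dot{\sf v}=-2R/(e^R-1)$ and vanishes at $R=0$ and at infinity. It is therefore the vector profile of \cite{secondorder}, for a membrane whose extrinsic curvature has trace $D+\cO(1)$. At leading order the mixed component becomes $-{\sf v}(R)\,({\cal D}\!\cdot\!\sigma)_\mu/D^3$. This is precisely the expression obtained in \cite{BBDP} from the large-$D$ side.

It is now clear why the argument for $v=u$ in \cite{BBDP} fails. In the membrane region, $V_\mu$ is proportional to $e^{-R}$ at leading order and looks like a boost. At infinity $L\sim1/{\bf r}$, so $V_\mu$ does not contribute to the stress tensor. The Landau condition therefore cannot be read off from the membrane region.

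\section{Discussion and future directions}\label{sec:conclude}\label{sec:disc}
We have shown that the hydrodynamic metric and the large-$D$ metric are two expansions of the solution of one radial boundary value problem. Their agreement, and that of their equations of motion, holds to all orders in both parameters. The step that makes this possible is to impose the membrane conditions at finite $D$. The constants of integration of the boost and mass modes are then fixed on the horizon, and no positive power of $D$ can arise.

The theorem concerns perturbation series. The $1/D$ expansion of each derivative order is asymptotic, with the bound \eqref{eq:asym}, but we make no claim that either full series converges. Parts (b) and (c) assume the symmetry \eqref{eq:sym}, which is what gives the limit $D\to\infty$ a meaning. The coordinate change in part (a) is constructed at each finite $D$, and we have not needed or studied its expansion in $1/D$.

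Charged branes are a natural next case. The comparison in \cite{Patra} should extend to all orders if the corresponding radial operators can be inverted uniformly in $D$. Curved boundaries would require replacing \eqref{eq:bg} by a background that is itself a derivative series. Finally, \eqref{eq:HJ} is a first order equation whose characteristics can cross once gradients are large. It would be interesting to know whether this marks the regime in which the membrane is smooth but has no local fluid description.

\appendix
\section{The radial equations}\label{app:rad}
Consider a metric whose components depend on one coordinate $r$,
\begin{equation}\label{eq:hom}
ds^2=2\,dt\,dr-A\,dt^2+\gamma_{ij}(dx^i-F^idt)(dx^j-F^jdt).
\end{equation}
Let primes denote $\partial_r$, and put $K=\frac12\gamma^{-1}\gamma'$ and $\theta=\tr K$. The vectors orthogonal to $\partial_r$ are spanned by $\partial_r$ and $\partial_i$. Kaluza--Klein reduction on the $x^i$ gives
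\begin{equation}\label{eq:ricci}
\begin{gathered}
R_{rr}=-\theta'-\tr K^2,\qquad R_{ri}=-\tfrac12\big[(\gamma F')'+\theta\,\gamma F'\big]_i,\\
\gamma^{il}R_{lj}=-\big[(AK)'+\theta AK+\tfrac12F'(\gamma F')^T\big]^i{}_j .
\end{gathered}
\end{equation}

\subsection{The limit $\lambda=0$}
Put $r=\rho$, $dt=-v_\mu dx^\mu$, $\gamma=\rho^2(1+\beta)$ and $A=\rho^2(f+\alpha)$. To linear order, $K=1/\rho+\beta'/2$ and $\theta=(d-1)/\rho+\Omega'$. Up to overall factors, the three main equations are
\[
\rho^2\Omega''+2\rho\Omega',\qquad \rho^{1-d}(\rho^{d+1}F')',\qquad
\tfrac12\rho^{1-d}(\rho^{d+1}f\beta')'+\big[\rho^{1-d}(\rho^d\alpha)'+\rho f\Omega'\big]{\bf 1}.
\]
Since $\rho\partial_\rho=\epsilon^{-1}\partial_R$, these equal $\epsilon^{-2}$ times
\[
\ddot\Omega+\epsilon\dot\Omega,\qquad \ddot F+\dot F,\qquad
\tfrac12{\cal T}\hat\beta+\epsilon\big[\dot\alpha+\alpha+f\dot\Omega+{\cal T}\varphi\big]{\bf 1}.
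\]
If $\hat\beta$ is traceless, the trace of the last expression isolates the bracket. If $\hat\beta$ vanishes along the fibre, the fibre component $\epsilon E_\Sigma$ does so. In both cases we obtain \eqref{eq:lin}.

\subsection{The limit $\epsilon=0$}
Put $r=R$ in \eqref{eq:hom}, with $i$ running over $p$ values. The gradient of $\Psi=R+\varphi+\xi_tt+\xi_ix^i$ has components
\[
\nabla^R\Psi=Z\equiv A(1+\dot\varphi)+\xi_t+F\cdot\xi,\qquad \nabla^t\Psi=1+\dot\varphi,\qquad
\nabla^i\Psi=(1+\dot\varphi)F^i+\gamma^{ij}\xi_j .
\]
The Hessian of $\Psi$ is half the Lie derivative of the metric along this vector. With \eqref{eq:ricci}, the system \eqref{eq:lead} becomes
\begin{equation}
\begin{aligned}
&\dot\theta+\ddot\varphi+\tr K^2=0,\\
&\partial_R(\gamma\dot F)+(\theta+1+\dot\varphi)\gamma\dot F-\dot\gamma\gamma^{-1}\xi=0,\\
&\partial_R(AK)+(\theta A+Z)K+\tfrac12\dot F(\gamma\dot F)^T=0,\\
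&\dot Z+(\theta+1+\dot\varphi)Z+(\xi_t+F\cdot\xi)(1+\dot\varphi)+\xi\cdot\gamma^{-1}\xi=\bar A+2\xi_t+\xi\cdot\xi .
\end{aligned}
\end{equation}
Since $\dot f+f=1$, it is solved by $\gamma=1$, $F=0$, $\varphi=0$ and $A=\bar Af$. This is $h=e^{-R}O\otimes O$. Condition \eqref{eq:M2} reads $A(0)=F(0)=0$.

On this solution $R_{tt}=\frac12A\ddot A$ and $\nabla_t\nabla_t\Psi=-\frac12Z\dot A$. At $R=0$ their difference is $\frac12\bar A\xi_t$, which gives \eqref{eq:scalar}.

To linearize, set $\xi_t=0$, $\gamma=1+\hat\beta$, $A=\bar A(f+\alpha)$ and $\Omega=\frac12\tr\hat\beta+\varphi$. Then $\delta Z=\bar A(\alpha+f\dot\varphi)+F\cdot\xi$. Using $\partial_R(f\dot\varphi)+f\dot\varphi={\cal T}\varphi$, and the same identity for $\hat\beta$, we obtain \eqref{eq:lin2}.

\section{Large-$D$ limit of the radial integrals}\label{app:int}
The formulas \eqref{eq:sol} are built from $R$ derivatives, multiplication by $f$, and three further operations. The first two clearly preserve ${\cal B}_k$. We check the other three on $J=e^{-R}P+e^{-2R}Q$.

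\paragraph{Integration from infinity.} For $c=0$ or $1$,
\[
\int_R^\infty\! e^{c\epsilon(R'-R)}J\,dR'=e^{-R}\!\int_0^\infty\! e^{-(1-c\epsilon)X}P(R+X)\,dX+e^{-2R}\!\int_0^\infty\! e^{-(2-c\epsilon)X}Q(R+X)\,dX .
\]
Both integrals are tempered because $\epsilon\le\frac13$. The first is again a polynomial in $R$ and $e^{-\epsilon R}$, and its degree in the latter does not increase.

\paragraph{Integration from the horizon.}
\[
e^{-R}\!\int_0^R\! e^{R'}J\,dR'=e^{-R}\Big[\int_0^R\! P\,dR'+\int_0^\infty\! e^{-R'}Q\,dR'\Big]-e^{-2R}\!\int_0^\infty\! e^{-X}Q(R+X)\,dX .
\]
The bracket is tempered, since it integrates a tempered function over a finite range. For $\epsilon>0$ it is a polynomial of the required type. Its individual coefficients may have poles at $\epsilon=0$, but the function itself has none.

\paragraph{Division by $f$.} This occurs only in $\hat\beta$, where it acts on a function $J\in{\cal B}_k$ that vanishes at $R=0$. Write $J/f=J+e^{-2R}(e^RJ/f)$. The function $e^RJ/f$ is tempered, because the simple zero of $f$ is cancelled.

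\medskip
Hence \eqref{eq:sol} preserves ${\cal B}_k$. The same three formulas show that it preserves the larger class of functions $e^{-R}\times$ tempered, which is used in section \ref{sec:largeD}.

\end{document}
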